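\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ml}{\vartriangleright}
\newcommand{\wl}{\trianglerighteq}
\newcommand{\VD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Subjective Probability and Adjusted Quantiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when a ranking of Savage acts is a ranking of their distributions under a subjective probability. For monotone preferences, one axiom gives an exact answer: a revealed comparison of likelihood is never reversed, even when a small event is added to the less likely side. The axiom holds if and only if the preference is probabilistically sophisticated with respect to a convex-ranged or uniform probability, or depends on best and worst outcomes alone. We then characterize the adjusted quantiles of Chambers and Miller with the probability, the utility index and the handicap all derived from preference, which solves a problem they posed. Subjective $\Lambda$-quantiles and a dual result follow.
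\end{abstract}

\section{Introduction}

The aim of this paper is to find the probability behind a ranking of uncertain prospects. \citet{cm} rank distribution functions by \emph{adjusted quantiles}: each quantile is shifted by a handicap, and the least (or greatest) of the shifted values is reported. Their theory takes both the probabilities and the scale of outcomes as given. They propose, as a further step, to start from acts on a state space and to derive the probability and the utility index from behavior.

The main obstacle is that the standard derivations of subjective probability do not apply. They need a decision maker who responds to every improvement, or responds continuously, or can tell any two unequally likely events apart. An adjusted quantile need not do any of these. It ignores most improvements and it may jump at others. The same is true of value at risk and of many other criteria used in practice. Our first and main result removes this obstacle for all monotone preferences at once.

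To understand our axiom, consider a regulator who sees how a bank ranks portfolios but does not see its internal model. Two portfolios agree outside the disjoint events $A$ and $B$. The first pays well on $A$ and badly on $B$, and the second does the opposite. If the bank strictly prefers the first, it has revealed that it regards $A$ as more likely than $B$. Our axiom, \emph{robust comparative probability}, says that the bank never reveals the opposite, whatever the prizes and whatever the rest of the portfolio, and that this remains so if a sufficiently small event is added to $B$. The axiom never demands a strict preference. The bank may be indifferent in nearly all of these comparisons.

Theorem~\ref{thm:main} shows that this is all the regulator needs to check. A monotone preference satisfies the axiom if and only if one of two things is true. Either it is \emph{extremal}, meaning that it looks only at the best and worst outcomes, or it ranks acts by their distributions under a unique probability that is convex-ranged or uniform. As the condition is necessary, it cannot be weakened. The theorem contains the derivations of probability in \citet{savage} and \citet{ms}, and it applies equally to quantiles, adjusted quantiles and expected shortfall.

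The usual proof shows that the revealed likelihood relation is a qualitative probability and then measures it with equally likely events. That route is closed here: the relation may have large ties, and the axiom says nothing about transitivity or about the existence of equally likely events. Instead we fix two prizes and one indifference level, and call an event winning if a bet on it reaches that level. Two winning events can be averaged by dealing out the cells of a partition alternately. Averaging $2^r$ events in this way causes an error of at most $r/2$ cells, however fine the partition is, and the axiom absorbs an error of this size. A separation argument then produces the probability.

Our second result solves the problem of Chambers and Miller. We add their meet separability axiom, stated for comonotonic acts, together with regularity conditions. In place of translation invariance, which presupposes a utility scale, we ask that no level of wealth be special. Theorem~\ref{thm:aq} shows that the preferences obtained are exactly the minimal adjusted quantiles of utility, and it determines how far each parameter is identified. We also characterize subjective $\Lambda$-quantiles and maximal adjusted quantiles.

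\subsection{Related literature}

\citet{ms} separated subjective probability from expected utility and introduced the term \emph{probabilistic sophistication}. They keep Savage's strict monotonicity (P3) and small event continuity (P6), and they require a strict comparison of likelihood to be strict in every context (P4$^*$). \citet{grant} relaxes monotonicity but keeps a continuity axiom. \citet{sw} work with the ranking of events given by simple bets, which for a quantile has just two indifference classes. \citet{cs} dispense with monotonicity and continuity. They assume instead that of any two disjoint events one contains a subevent exchangeable with the other, and that exchangeability obeys an Archimedean and a non-satiation condition. The $1/10$-quantile violates non-satiation, because any two disjoint events of probability above $1/10$ are exchangeable. It also violates P3, P4$^*$ and P6. Unlike the results of Grant and of Chew and Sagi, ours does assume weak monotonicity.

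The closest work in decision theory is \citet{rostek}, who derives a probability for quantile maximizers and observes that the customary monotonicity and continuity axioms are therefore inessential. Her argument uses the particular structure of that model. Theorem~\ref{thm:main} assumes no model. A different tradition, beginning with \citet{kps} and \citet{scott}, imposes cancellation conditions on arbitrarily long lists of comparisons; our axiom relates two comparisons at a time. A revealed preference characterization on general state spaces, built on cumulative dominance, is developed in \citet{rp}.

In mathematical finance, probabilistic sophistication is called law invariance. \citet{liebrich} studies the uniqueness of the reference probability. \citet{lw} recover it from the values of a functional, and obtain a candidate to be tested when law invariance is in doubt. Corollary~\ref{cor:risk} gives a test that needs no candidate.

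Our proof borrows from the theory of simple games. The ranking of players by desirability is due to \citet{isbell}, and the absence of reversals corresponds to robustness against trades between two coalitions; see \citet{tz}. With finitely many players this does not imply that a game is weighted \citep{einy}. The closest mathematical antecedent is \citet{en89}. They show that a game which is uniformly continuous in the topology generated by nonatomic countably additive measures is a monotone function of one such measure exactly when its coalitions are completely ordered by desirability. \citet{en90} treat nonatomic weighted majority games. In our setting no measures or topology are given, and the dealing argument takes their place.

With probabilities given, adjusted quantiles are the benchmark loss risk measures of \citet{bbm}. Meet and join separability without translation invariance are studied by \citet{cgr}, \citet{kz} and \citet{cmww}. The last of these characterizes the $\Lambda$-quantiles of \citet{fmp}, and our Lemma~\ref{lem:T} uses its decomposition into two-point distributions. Homogeneity comes from measurement theory \citep{narens,alper}.

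\section{Preliminaries}

Let $\Sigma$ be a $\sigma$-algebra of \textbf{events} on a set $S$, and let $X$ be any set of outcomes. A \textbf{partition} is a finite partition into nonempty events, called cells. An \textbf{act} is a map $f:S\to X$ that is constant on the cells of some partition. Outcomes are identified with constant acts. The act $xAf$ pays $x$ on $A$ and agrees with $f$ elsewhere. For disjoint $A$ and $B$, the act $xAyBf$ pays $x$ on $A$ and $y$ on $B$, and agrees with $f$ elsewhere.

By a \textbf{preference} we mean a relation $\succeq$ on acts with the following three properties.

\begin{description}
\item[Weak order:] Any two acts are comparable, and $\succeq$ is transitive.
\item[Monotonicity:] If $f(s)\succeq g(s)$ for all $s$, then $f\succeq g$.
\item[Nondegeneracy:] There are outcomes $x\succ y$.
\end{description}

An event is \textbf{null} if any two acts that agree outside it are indifferent. An \textbf{atom} is a non-null event that cannot be split into two non-null events. An outcome is \textbf{essential} for $f$ if $f$ pays it on a non-null event. A preference is \textbf{extremal} if $f\sim g$ whenever the best essential outcomes of $f$ and $g$ are indifferent and so are the worst. Maxmin, maxmax and the Hurwicz criterion are extremal.

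Probabilities are finitely additive. A probability $P$ is \textbf{convex-ranged} if every event $A$ has subevents of every probability in $[0,P(A)]$. It is \textbf{uniform} if there is a partition into $n$ cells of probability $1/n$ such that every subevent of a cell has probability $0$ or $1/n$. We call $P$ \textbf{solvable} if it is of one of these two kinds. In both cases, if $P(A)\geq P(B)$, then $A$ has a subevent of probability $P(B)$.

A preference is \textbf{probabilistically sophisticated} with respect to $P$ if $f\sim g$ whenever $P(f=x)=P(g=x)$ for all $x$.

\section{On the existence of subjective probability}

Let $A$ and $B$ be disjoint. We say that $A$ is \textbf{revealed more likely} than $B$, and write $A\ml B$, if
\[
xAyBf\succ yAxBf\qquad\text{for some act $f$ and some outcomes $x\succ y$.}
\]

\begin{description}
\item[Robust comparative probability:] If $A\ml B$, then there is a partition of $S$ with the following property. There is no event $E$, contained in a cell and disjoint from $A\cup B$, for which $B\cup E\ml A$.
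\end{description}

Taking $E=\varnothing$ shows that $A\ml B$ and $B\ml A$ cannot both hold. This is a weak form of P4$^*$, and it rules out Ellsberg behavior. The rest of the axiom is a weak form of P6, and it rules out infinitesimal differences in likelihood.\footnote{The axioms of \citet{ms} imply ours directly. P3 gives monotonicity. If $A\ml B$, then P6, applied once to each of the two acts, gives a partition such that $A\ml B\cup E$ for all $E$ as above. P4$^*$ then excludes $B\cup E\ml A$.}

\begin{theorem}\label{thm:main}
For a preference $\succeq$, the following two statements are equivalent:
\begin{enumerate}
\item $\succeq$ satisfies robust comparative probability.
\item $\succeq$ is extremal, or it is probabilistically sophisticated with respect to a solvable probability.
\end{enumerate}
If these hold and $\succeq$ is not extremal, the solvable probability is unique. It is convex-ranged if there are no atoms, and uniform otherwise.
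\end{theorem}

All proofs are collected in the appendix.

The extremal case cannot be omitted. On $S=[0,1]$ with real outcomes, the ranking by $\min_s f(s)$ satisfies the axiom. Every singleton is non-null, so no solvable probability fits it. Nor is it enough to forbid reversals with $E=\varnothing$. Rank acts by $\int f(s)\,ds$, breaking ties by $\int sf(s)\,ds$. There are no such reversals. But $[3/4,1]\ml[0,1/4]$, and this is overturned by adding any event of positive length to the second interval.

Theorem~\ref{thm:main} gives an intrinsic description of law invariance. Let $\rho$ be a real functional on the bounded measurable functions. It is \textbf{monetary} if it is nondecreasing and $\rho(f+b)=\rho(f)+b$ for all constants $b$. It is \textbf{law invariant} under $P$ if $\rho(f)=\rho(g)$ whenever $P(f\leq t)=P(g\leq t)$ for all $t$.

\begin{corollary}\label{cor:risk}
Let $\rho$ be monetary, and suppose that the preference it induces on acts is not extremal and has no atoms. Then $\rho$ is law invariant under some convex-ranged probability if and only if that preference satisfies robust comparative probability. The probability is countably additive if and only if there is no non-null $A$ and sequence of events $E_n\downarrow\varnothing$, disjoint from $A$, with $E_n\ml A$ for all $n$.
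\end{corollary}

\section{On the ranking of acts by adjusted quantiles}

From now on $X=\R$. Given $P$, let $F_f(z)=P(f\leq z)$. For a distribution function $F$ and $\alpha\in(0,1)$, the lower and upper quantiles are
\[
\rho_\alpha(F)=\inf\{z:F(z)\geq\alpha\},\qquad \rho^+_\alpha(F)=\inf\{z:F(z)>\alpha\}.
\]
Acts $f$ and $g$ are \textbf{comonotonic} if $(f(s)-f(s'))(g(s)-g(s'))\geq0$ for all $s,s'$. We write $f\wedge g$ and $f\vee g$ for their statewise minimum and maximum.

The first axiom of this section says that acts can be priced.

\begin{description}
\item[Certainty equivalence:] If $x>y$ then $x\succ y$, and every act is indifferent to some outcome.
\end{description}

We denote that outcome by $\kappa(f)$. The next axiom is the central one of \citet{cm}, stated for acts.

\begin{description}
\item[Meet separability:] If $f$ and $g$ are comonotonic and $g\succeq f$, then $f\wedge g\sim f$.
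\end{description}

Upper semicontinuity in distribution presupposes a probability. We use one half of Savage's P6 instead.

\begin{description}
\item[Upper semicontinuity:] If $f\succ g$ and $x\in\R$, there is a partition such that $f\succ xEg$ for every cell $E$.
\end{description}

The next axiom records the feature that makes quantiles robust: losses on a sufficiently unlikely event are disregarded.

\begin{description}
\item[Lower tail insensitivity:] There is a non-null $E$ such that $zEx\sim x$ whenever $z<x$.
\end{description}

Finally, call an increasing bijection $\varphi:\R\to\R$ a \textbf{symmetry} if, for all acts, $f\succeq g$ is equivalent to $\varphi\circ f\succeq\varphi\circ g$. The last axiom says that the ranking does not single out any level of wealth.

\begin{description}
\item[Homogeneity:] For all $x,y\in\R$ there is a symmetry $\varphi$ with $\varphi(x)=y$.
\end{description}

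Homogeneity refers only to the order of outcomes. It does not ask that the symmetries be unique, commute, or depend continuously on $x$ and $y$.

Let $\VD$ be the set of nondecreasing, upper semicontinuous functions $d:(0,1)\to[-\infty,0]$ that take the value $-\infty$ somewhere and satisfy $\lim_{\alpha\to1}d(\alpha)=0$. These are the handicaps of \citet{cm}, normalized so that a sure amount is valued at itself. A \textbf{utility index} is an increasing bijection $u:\R\to\R$.

\begin{theorem}\label{thm:aq}
For a preference $\succeq$, the following two statements are equivalent:
\begin{enumerate}
\item $\succeq$ satisfies robust comparative probability, certainty equivalence, meet separability, upper semicontinuity, lower tail insensitivity, and homogeneity.
\item There are a convex-ranged probability $P$, a utility index $u$, and $d\in\VD$ such that $\succeq$ is represented by
\[
V(f)=\inf_{\alpha\in(0,1)}\left(\rho^+_\alpha(F_{u\circ f})-d(\alpha)\right).
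\]
\end{enumerate}
The probability is unique. Another pair $(u',d')$ represents $\succeq$ if and only if there is $\lambda>0$ such that $d'=\lambda d$ and the map $\theta=u'\circ u^{-1}$ satisfies $\theta(t+\gamma)=\theta(t)+\lambda\gamma$ for all $t\in\R$ and all finite values $\gamma$ of $d$.
\end{theorem}

Thus the handicap is always identified up to scale, and there are three possibilities for utility. If $0$ is the only finite value of $d$, the statistic is a single quantile and $u$ is ordinal. If the finite values generate a nonzero cyclic group, $u$ is identified up to a positive affine map and a periodic distortion. In every other case they generate a dense group, and $u$ is cardinal. Three quantiles with handicaps $0$, $1$ and $\sqrt2$ already suffice for this.\footnote{If $\succeq$ is a monotone weak order on all bounded measurable functions, each having a certainty equivalent, the representation extends to them. Any such function lies between two acts whose utilities differ uniformly by at most $\varepsilon$, and whose values therefore differ by at most $\varepsilon$.}

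Imposing separability in both directions leads to $\Lambda$-quantiles.

\begin{description}
\item[Join separability:] If $f$ and $g$ are comonotonic and $f\succeq g$, then $f\vee g\sim f$.
\end{description}

\begin{corollary}\label{cor:lambda}
Let a preference satisfy certainty equivalence, have no atoms, and not be extremal. It satisfies robust comparative probability, meet separability, and join separability if and only if
\[
\kappa(f)=\min_{z\in\R}\max\{z,\,t(F_f(z))\}
\]
for some convex-ranged $P$ and some nonincreasing $t:[0,1]\to[-\infty,\infty]$ with $t(0)=\infty$ and $t(1)=-\infty$. Such a preference is homogeneous if and only if $\kappa(f)$ is the lower or the upper quantile of $F_f$ at a fixed level $\alpha\in(0,1)$.
\end{corollary}

The last sentence gives a new route, for real outcomes, to the quantile model of \citet{rostek}.

\section{The dual result}

Maximal adjusted quantiles are obtained by reflecting the outcomes. Two more axioms must be reflected along with meet separability.

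\begin{description}
\item[Lower semicontinuity:] If $f\succ g$ and $x\in\R$, there is a partition such that $xEf\succ g$ for every cell $E$.
\item[Upper tail insensitivity:] There is a non-null $E$ such that $zEx\sim x$ whenever $z>x$.
\end{description}

Let $\mathcal{C}$ be the set of functions $\alpha\mapsto-d(1-\alpha)$ with $d\in\VD$.

\begin{theorem}\label{thm:dual}
A preference satisfies robust comparative probability, certainty equivalence, join separability, lower semicontinuity, upper tail insensitivity, and homogeneity if and only if it is represented by
\[
V(f)=\sup_{\alpha\in(0,1)}\left(\rho_\alpha(F_{u\circ f})-c(\alpha)\right)
\]
for some convex-ranged $P$, utility index $u$, and $c\in\mathcal{C}$. The parameters are identified as in Theorem~\ref{thm:aq}.
\end{theorem}

\section{Conclusion}

A monotone decision maker who attends to more than the extremes has a solvable subjective probability exactly when her revealed comparisons of likelihood are robustly free of reversals. How often those comparisons are strict does not matter. As a result, characterizations of monotone statistics on distributions can be carried to the Savage framework by adding one axiom, as we have done for adjusted quantiles and $\Lambda$-quantiles.

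Two questions remain. We have not treated non-monotone preferences, for which the direction of a revealed comparison is unclear. And homogeneity asserts the existence of a relabeling of all outcomes; it would be useful to know for which handicaps it can be replaced by conditions on finitely many acts.

\section*{Appendix}

For disjoint $A$ and $B$, write $A\wl B$ when $B\ml A$ fails. By monotonicity and completeness, this means that $xAyBf\succeq yAxBf$ for all $f$ and all $x\succeq y$. In particular, $A\wl\varnothing$. Robust comparative probability says that $A\ml B$ implies $A\wl B\cup E$ for the events $E$ described there. Hence it implies that $A\wl B$ or $B\wl A$ for any disjoint pair.

Null events are closed under subevents and finite unions, and $S$ is non-null. The relations $\ml$ and $\wl$ are unaffected by null changes to the events.

\begin{lemma}\label{lem:basic}
Let $\succeq$ be a preference.
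\begin{enumerate}
\item[(a)] $A$ is non-null if and only if $A\ml\varnothing$.
\item[(b)] If $A_1,\dots,A_m,B_1,\dots,B_m$ are pairwise disjoint and $A_i\wl B_i$ for each $i$, then $\bigcup_iA_i\wl\bigcup_iB_i$.
\item[(c)] Let $P$ be solvable. Then $\succeq$ is probabilistically sophisticated with respect to $P$ if and only if $A\wl B$ for all disjoint $A,B$ with $P(A)\geq P(B)$. In this case the null events are the events of probability zero.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(a) Clearly $A\ml\varnothing$ implies that $A$ is non-null. If $A\ml\varnothing$ fails, then $xAf\sim yAf$ for all $x,y,f$. Two acts that agree outside $A$ lie statewise between $yAf$ and $xAf$, where $f$ is either of them and $y$ and $x$ are their worst and best outcomes. So they are indifferent.

(b) Exchange the two outcomes on one pair $(A_i,B_i)$ at a time.

(c) Suppose $\succeq$ is probabilistically sophisticated and $P(A)\geq P(B)$. Take $A'\subseteq A$ with $P(A')=P(B)$. For $x\succeq y$,
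\[
xAyBf\;\succeq\; xA'\,y\big((A\setminus A')\cup B\big)f\;\sim\; yAxBf.
\]
Thus $A\wl B$. Events of probability zero are clearly null. Suppose $N$ is null and $P(N)>0$. Split $S\setminus N$ into finitely many events $E$ with $P(E)\leq P(N)$. Each satisfies $N\wl E$, hence $\varnothing\wl E$, and so is null by (a). Then $S$ is null, a contradiction.

Conversely, suppose the condition holds. Then exchanging two outcomes between disjoint equiprobable events preserves indifference, and events of probability zero are null by (a). Let $f$ and $g$ have the same distribution, and call $z$ settled if $\{f=z\}=\{g=z\}$. Suppose that $A=\{g=z,\,f\neq z\}$ has positive probability for some $z$. The event $B=\{f=z,\,g\neq z\}$ has the same probability. Split $A$ into the nonempty events $A_w=A\cap\{f=w\}$, and split $B$ into events $B_w$ with $P(B_w)=P(A_w)$. Exchange $w$ and $z$ between $A_w$ and $B_w$ for each $w$. This replaces $f$ by an indifferent act with the same distribution. It settles $z$ and unsettles no other outcome. After finitely many such steps we reach an act that agrees with $g$ outside a null event. Hence $f\sim g$.
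\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Part 1:} Statement (2) implies statement (1).

Let $\succeq$ be probabilistically sophisticated with respect to a solvable $P$, and let $A\ml B$. By Lemma~\ref{lem:basic}(c), $P(A)>P(B)$. Take a partition whose cells have probability at most $P(A)-P(B)$. The same lemma gives $A\wl B\cup E$ for every admissible $E$.

Now let $\succeq$ be extremal and let $A\ml B$. By monotonicity $A$ is non-null. If $B$ were also non-null, $xAyBf$ and $yAxBf$ would have the same essential outcomes, so $B$ is null. The same reasoning shows that $B\cup E\ml A$ would require $A$ to be null. So any partition will do.

\medskip
\textbf{Part 2:} Statement (1) implies statement (2). Assume that $\succeq$ satisfies the axiom and is not extremal.

\medskip
\textbf{Step One.} We construct a simple game. Call an event proper if it and its complement are non-null. We claim that there are outcomes $x\succ y$ and proper events $W_0,L_0$ with $xW_0y\succ xL_0y$.

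Suppose not. Let $f$ have best essential outcome indifferent to $x$ and worst indifferent to $y$. After a change on a null event, all its outcomes are essential. If $x\sim y$, then $f\sim x$. If $x\succ y$, the events $A=\{f\sim x\}$ and $B=\{f\succ y\}$ are proper, and $xBy\succeq f\succeq xAy$. So $f$ is indifferent to every bet $xCy$ with $C$ proper. It follows that $\succeq$ is extremal, which proves the claim.

Say that $C$ \emph{wins} if $xCy\succeq xW_0y$, and that it \emph{loses} otherwise. Then $W_0$ wins, $L_0$ loses, supersets of winning events win, and null changes are irrelevant. For pairwise disjoint $U,A,B$,
\begin{equation}\label{eq:swap}
\text{if $U\cup A$ wins and $U\cup B$ loses, then $A\ml B$.}
\end{equation}
Consequently, when $A\wl B$, replacing $B$ by $A$ keeps a winning event winning, and replacing $A$ by $B$ keeps a losing event losing.

\medskip
\textbf{Step Two.} We dispose of atoms. Suppose that $a$ is an atom. In any partition, one cell contains $a$ up to a null event. Applying the axiom to $M\ml\varnothing$, we get
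\begin{equation}\label{eq:atom}
M\wl a\quad\text{for every non-null $M$ disjoint from $a$.}
\end{equation}
If $S$ is a finite union of atoms, let $P(A)$ be the fraction of them that meet $A$ in a non-null event. This probability is uniform. By \eqref{eq:atom} and Lemma~\ref{lem:basic}(b), $P(A)\geq P(B)$ implies $A\wl B$ for disjoint $A,B$. Lemma~\ref{lem:basic}(c) then gives statement (2).

We show that no other case arises. Up to a null event, $L_0$ contains $a$ or is disjoint from it. In the first case $a$ loses by monotonicity, and in the second it loses by \eqref{eq:atom}. Likewise $S\setminus a$ wins: either it contains $W_0$, or it is obtained from $W_0$ by replacing $a$ with $S\setminus W_0$.

The axiom, applied to $a\ml\varnothing$, splits $S\setminus a$ into events $C_1,\dots,C_n$ with $a\wl C_i$. If $S$ is not a finite union of atoms, then one of them, say $C_1$, is non-null and is not a finite union of atoms. It therefore contains disjoint non-null events $M_1,\dots,M_n$. Since $a$ loses, so does $C_1$, and so does $M_1\cup\dots\cup M_n$. For $i=2,\dots,n$, and last of all for $i=1$, replace $M_i$ by $a$ and then $a$ by $C_i$. Each replacement leaves a losing event. The final one is $S\setminus a$, a contradiction.

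For the rest of Part 2 there are no atoms. Every non-null event can thus be split into any finite number of non-null events.

\medskip
\textbf{Step Three.} We show that a non-null event outweighs any fixed number of small ones. Precisely, let $M$ be non-null and let $K\geq1$ be an integer. There is a partition such that, for every event $J$ covered by $K$ of its cells:
\begin{enumerate}
\item[(i)] if $L$ is disjoint from $M$ and $L\cup M$ loses, then $L\cup J$ loses;
\item[(ii)] if $S\setminus M$ wins, then $S\setminus J$ wins.
\end{enumerate}
We call such a partition \emph{fine for} $(M,K)$. Its refinements are also fine for $(M,K)$.

Split $M$ into non-null events $M^0,\dots,M^K$, and each $M^j$ into non-null events $M^j_1,\dots,M^j_K$. Apply the axiom to each $M^j_i\ml\varnothing$. Take a common refinement of the resulting partitions in which each $M^j$ is a union of cells. If $J$ is covered by $K$ cells, it is disjoint from some $M^j$. Any subevent $J'$ of $J$ splits into $K$ possibly empty pieces, each inside a cell. Hence $M^j\wl J'$ by Lemma~\ref{lem:basic}(b).

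For (i), replace $M^j$ by $J\setminus(L\cup M)$ in $L\cup M$. The result loses and contains $L\cup J$. For (ii), replace $J\setminus M$ by $M^j$ in $S\setminus M$. The result wins and is contained in $S\setminus J$.

\medskip
\textbf{Step Four.} Say that $L$ \emph{loses firmly} if $L\cup M$ loses for some non-null $M$ disjoint from $L$. Let $k=2^r$ with $r\geq1$. We show that there are no winning $W_1,\dots,W_k$ and firmly losing $L_1,\dots,L_k$ with
\begin{equation}\label{eq:trade}
\sum_{j=1}^k\mathbf 1_{L_j}\;\geq\;1+\sum_{j=1}^k\mathbf 1_{W_j}\quad\text{at every state.}
\end{equation}

Suppose there are, and let $K=rk$. By Step Three there is a partition in which every $W_j$ and $L_j$ is a union of cells, and in which $L_j\cup J$ loses for every $j$ and every union $J$ of at most $K$ cells. In the rest of this step, all events are unions of cells.

For distinct cells, write $e\geq e'$ if $U\cup e$ wins whenever $U\cup e'$ wins and $U$ contains neither cell. Any two cells are comparable, since $e\wl e'$ or $e'\wl e$. The relation is also transitive. To see this, let $e\geq e'\geq e''$ with the three cells distinct, and let $U\cup e''$ win, where $U$ contains neither $e$ nor $e''$. If $U$ does not contain $e'$, replace $e''$ by $e'$ and then $e'$ by $e$. If it does, replace $e'$ by $e$ and then $e''$ by $e'$. Either way $U\cup e$ wins.

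Number the cells $e_1,\dots,e_n$ so that $e_i\geq e_j$ whenever $i<j$. Let $C(i)$ be the number of cells among $e_1,\dots,e_i$ that lie in $C$. We need two facts.

\smallskip
\emph{Shifting. If $C$ wins and $D(i)\geq C(i)$ for all $i$, then $D$ wins.} The $m$-th cell of $D$ comes no later than the $m$-th cell of $C$. For $m=1,2,\dots$ in turn, replace the latter by the former. At each stage the incoming cell either equals the outgoing one or is absent from the current event. We end with a winning subset of $D$.

\smallskip
\emph{Averaging. If $C$ and $C'$ both win (respectively, both lose), there is a winning (respectively, losing) $D\supseteq C\cap C'$ with}
\[
\left|D(i)-\tfrac12\big(C(i)+C'(i)\big)\right|\leq\tfrac12\quad\text{for all }i.
\]
Put the cells of $C\cap C'$ in both $D$ and $D'$. Deal the cells that lie in exactly one of $C$ and $C'$, in order, alternately to $D$ and to $D'$. Both events satisfy the inequality, and $\mathbf 1_D+\mathbf 1_{D'}=\mathbf 1_C+\mathbf 1_{C'}$. Hence
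\[
A:=C\setminus D=D'\setminus C',\qquad B:=D\setminus C=C'\setminus D'.
\]
If $C,C'$ win and $D,D'$ lose, or the other way around, then \eqref{eq:swap} gives both $A\ml B$ and $B\ml A$. This is impossible, so one of $D$ and $D'$ is as required.

\smallskip
Average $W_1,\dots,W_k$ in pairs, average the results in pairs, and so on. After $r$ rounds we have a winning $W$ with
\[
W(i)\leq\frac1k\sum_jW_j(i)+\frac r2\quad\text{for all }i.
\]
Let $J$ be the union of the first $\min\{K,n\}$ cells. The same procedure, applied to the losing events $L_j\cup J$, gives a losing $L\supseteq J$ with
\[
L(i)\geq\frac1k\sum_jL_j(i)-\frac r2\quad\text{for all }i.
\]
For $i\leq K$ we have $L(i)=i\geq W(i)$. For $i>K$, inequality \eqref{eq:trade} gives $L(i)-W(i)\geq i/k-r>0$. By shifting, $L$ wins, a contradiction.

\medskip
\textbf{Step Five.} We find a probability $P$ and $q\in(0,1)$ such that
\begin{equation}\label{eq:quota}
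P(C)\geq q\ \text{ if $C$ wins},\qquad P(C)\leq q\ \text{ if $C$ loses}.
\end{equation}

Work in the space of simple measurable real functions with the supremum norm. Let $\mathcal K$ be the convex hull of the functions $\mathbf 1_W-\mathbf 1_L$, where $W$ wins and $L$ loses firmly. It is nonempty, as $\varnothing$ loses firmly. Let $\mathcal N$ be the open convex cone of functions that are negative at every state.

Suppose a member of $\mathcal K$ lies in $\mathcal N$. By openness we may take its weights to be multiples of $1/k$ with $k=2^r$ and $r\geq 1$. Multiplying by $k$ gives a negative integer-valued function, and hence an instance of \eqref{eq:trade}. So $\mathcal K$ and $\mathcal N$ are disjoint.

By the Hahn--Banach theorem, some nonzero continuous linear functional is nonnegative on $\mathcal K$ and nonpositive on $\mathcal N$. It is a positive functional, so after scaling it is integration against a probability $P$. Let $q=\inf\{P(W):W\text{ wins}\}$. Then $P(L)\leq q$ whenever $L$ loses firmly.

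Let $C$ lose. If $C$ is null, it loses firmly, as $C\cup L_0$ loses. If $C$ is non-null, split it into $m$ non-null pieces and remove one of least probability. The remainder loses firmly, so $(1-1/m)P(C)\leq q$ for every $m$. This proves \eqref{eq:quota}.

In a partition that is fine for $(L_0,1)$, every cell loses. One cell has positive probability, so $q>0$. In a partition that is fine for $(S\setminus W_0,1)$, the complement of every cell wins, so $q<1$.

\medskip
\textbf{Step Six.} We show that $P$ is convex-ranged. Let $\delta>0$ and let $K\geq1/\delta$ be an integer. By splitting $L_0$, find a non-null losing $M$ with $P(M)\leq\delta$. Take a partition that is fine for both $(M,K)$ and $(S\setminus W_0,K)$, and in which $M$ is a union of cells. Let $J$ be the union of the cells with probability above $\delta$. There are at most $K$ of them, and they are disjoint from $M$.

By Step Three (ii), $S\setminus J$ wins. Pass from $M$ to $S\setminus J$ by adding one cell at a time, and let $G$ be the last losing event reached. The next cell has probability at most $\delta$, so $P(G)\geq q-\delta$. By Step Three (i), $(G\setminus M)\cup J$ loses. Therefore
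\[
q\geq P(G)-P(M)+P(J)\geq q-2\delta+P(J).
\]
So $P(J)\leq2\delta$, and every cell has probability at most $2\delta$.

Now let $0<t<P(A)$. Using partitions with ever smaller cells, choose increasing events $A_n$ and decreasing events $B_n$ with $A_n\subseteq B_n\subseteq A$, $P(A_n)\leq t\leq P(B_n)$, and $P(B_n\setminus A_n)\to0$. The event $\bigcup_nA_n$ lies between $A_m$ and $B_m$ for every $m$, so it has probability $t$.

\medskip
\textbf{Step Seven.} We pass from the game to the whole preference. Let $\eta=\min\{q,1-q\}$. We claim that for disjoint $C$ and $D$,
\begin{equation}\label{eq:detect}
P(D)<P(C)\ \text{ and }\ P(D)<\eta\quad\text{imply}\quad C\ml D.
\end{equation}
Indeed, the interval $(q-P(C),\,q-P(D))$ meets $[0,\,1-P(C)-P(D)]$. So there is $U$, disjoint from $C\cup D$, with $P(U\cup D)<q<P(U\cup C)$. Now apply \eqref{eq:quota} and \eqref{eq:swap}.

Let $A$ and $B$ be disjoint with $P(A)\geq P(B)$, and suppose that $B\ml A$. Split each into $m$ equiprobable pieces $A_i$ and $B_i$, where $1/m<\eta$. By Lemma~\ref{lem:basic}(b), $B_i\ml A_i$ for some $i$. Take the partition that the axiom provides for this comparison. As $P(A_i\cup B_i)<1$, some cell contains an event $E$ of positive probability that is disjoint from $A_i\cup B_i$. By \eqref{eq:detect}, $A_i\cup E\ml B_i$, contrary to the axiom. Hence $A\wl B$, and Lemma~\ref{lem:basic}(c) gives statement (2).

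\medskip
\textbf{Part 3:} Uniqueness. Let $\succeq$ be non-extremal, let $P$ be the probability from Part 2, and let $\succeq$ be probabilistically sophisticated with respect to a solvable $P'$.

If $P$ is uniform, then $P'$ has the same events of probability zero, by Lemma~\ref{lem:basic}(c). So $P'$ takes finitely many values and is uniform on the same atoms. Thus $P'=P$.

Suppose $P$ is convex-ranged, and let $P(C)>P(D)$. Split each of $C\setminus D$ and $D\setminus C$ into $m$ pieces of equal $P$-probability, where $1/m<\eta$. By \eqref{eq:detect} and Lemma~\ref{lem:basic}(c), each piece of the first has greater $P'$-probability than each piece of the second. Hence $P'(C)>P'(D)$. Now let $P(A)<k/n\leq1$, and take a partition into $n$ cells of equal $P$-probability. Every union of $k$ cells has $P'$-probability above $P'(A)$, and averaging over these unions gives $k/n>P'(A)$. So $P'\leq P$, and taking complements gives $P'=P$.
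\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:risk}]
Necessity follows from Theorem~\ref{thm:main}. For sufficiency, the theorem gives a convex-ranged $P$ under which $\rho$ is law invariant on acts. If bounded $f$ and $g$ have the same distribution function, then the acts $\lceil nf\rceil/n$ and $\lceil ng\rceil/n$ have the same distribution. They are within $1/n$ of $f$ and $g$. Since $\rho$ is monetary, $|\rho(f)-\rho(g)|\leq2/n$ for every $n$.

If $P$ is countably additive, $A$ is non-null and $E_n\downarrow\varnothing$, then eventually $P(E_n)\leq P(A)$, and so $E_n\ml A$ fails. If $P$ is not countably additive, there are $\varepsilon\in(0,\eta)$ and $E_n\downarrow\varnothing$ with $P(E_n)>2\varepsilon$ for all $n$. Take $A$ with $P(A)=\varepsilon$. By \eqref{eq:detect}, $E_n\setminus A\ml A$ for all $n$.
\end{proof}

Two more lemmas prepare for Theorem~\ref{thm:aq}. Increasing bijections of $\R$ are extended by sending $\infty$ to $\infty$.

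\begin{lemma}\label{lem:T}
Let a preference satisfy certainty equivalence and meet separability, and be probabilistically sophisticated with respect to a convex-ranged $P$. There are nondecreasing maps $T_p:\R\to\R\cup\{\infty\}$, for $p\in[0,1]$, such that
\begin{align}
\kappa(zAx)&=\min\{T_{P(A)}(z),\,x\}\quad\text{for }z\leq x,\label{eq:bet}\\
\kappa(f)&=\min_{z\in\R}T_{F_f(z)}(z).\label{eq:T}
\end{align}
They are nonincreasing in $p$, with $T_0\equiv\infty$ and $T_1(z)=z$. They commute with every symmetry.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:T}]
Meet separability says that $\kappa(f\wedge g)=\min\{\kappa(f),\kappa(g)\}$ for comonotonic acts. Define $T_p(z)=\sup_{x\geq z}\kappa(zAx)$, where $A$ is any event of probability $p$. The choice of $A$ does not matter. The monotonicity statements and the values of $T_0$ and $T_1$ are immediate. For $z\leq x\leq x'$ we have $zAx=(zAx')\wedge x$. Letting $x'\to\infty$ gives \eqref{eq:bet}.

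Let $f$ take the values $z_1<\dots<z_n$, and let $f_k=z_k\{f\leq z_k\}z_n$. Then $f=f_1\wedge\dots\wedge f_n$. The acts $f_k$ and their minima are nondecreasing functions of $f$, hence comonotonic. Since $T_{F_f(z_n)}(z_n)=z_n$, equation \eqref{eq:bet} gives $\kappa(f)=\min_kT_{F_f(z_k)}(z_k)$. Other values of $z$ do not lower this minimum, which proves \eqref{eq:T}.

A symmetry $\varphi$ satisfies $\kappa(\varphi\circ f)=\varphi(\kappa(f))$. Applying this to $zAx$ and letting $x\to\infty$ gives $T_p\circ\varphi=\varphi\circ T_p$.
\end{proof}

The next lemma uses H\"older's theorem in the following form \citep[see][Section 6]{ghys}. Let $H$ be a group of increasing bijections of $\R$ in which only the identity has a fixed point. Then there is an injective homomorphism $\tau:H\to(\R,+)$ such that $\tau(h)>0$ exactly when $h(z)>z$ for all $z$.

\begin{lemma}\label{lem:holder}
Let $G$ be a transitive group of increasing bijections of $\R$. Let $(T_p)$ be a family of nondecreasing maps from $\R$ to $\R\cup\{\infty\}$, each commuting with every member of $G$. There are a utility index $u$ and numbers $c(p)\in\R\cup\{\infty\}$ such that $u(T_p(z))=u(z)+c(p)$ for all $p$ and $z$.
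\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:holder}]
A $G$-invariant subset of $\R$ is empty or all of $\R$. So each $T_p$ is identically $\infty$, in which case we set $c(p)=\infty$, or is finite everywhere. If it is finite, its range is invariant, so it is onto. The set of points near which it is constant is invariant too. That set must be empty, as otherwise $T_p$ would be constant. So every finite $T_p$ is an increasing bijection.

Let $H$ be the group that these bijections generate. Each $h\in H$ commutes with $G$, so its set of fixed points is invariant. H\"older's theorem therefore applies. It suffices to find a utility index with $u\circ h=u+\tau(h)$ for all $h\in H$, since we may then put $c(p)=\tau(T_p)$. Note that the orbits of any $h$ other than the identity are unbounded above and below.

If $\tau(H)=\{0\}$, let $u$ be the identity. If $\tau(H)=a\mathbb Z$ with $a>0$, take $h$ with $\tau(h)=a$. Map $[0,h(0)]$ linearly onto $[0,a]$, and extend by $u\circ h=u+a$.

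Otherwise $\tau(H)$ is dense. Let $u(z)=\sup\{\tau(h):h(0)\leq z\}$. This function is finite and nondecreasing, and it satisfies $u\circ h=u+\tau(h)$. Its range is dense, so it is continuous and onto. It remains to show that it is strictly increasing. For $z<z'$,
\[
u(z)=u(z')\quad\Longleftrightarrow\quad h(z)>z'\ \text{ for all $h\in H$ with }\tau(h)>0.
\]
Indeed, $h(z)\leq z'$ gives $u(z')\geq u(z)+\tau(h)$. And if $u(z)<u(z')$, any $h$ with $0<\tau(h)<u(z')-u(z)$ has $h(z)<z'$. The condition on the right is preserved when a member of $G$ is applied to both $z$ and $z'$. So the set of points near which $u$ is constant is invariant. As $u$ is not constant, this set is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aq}]
We first rewrite the representation. For $d\in\VD$ and $p\in[0,1]$, let $c(p)=\inf_{0<\alpha<p}(-d(\alpha))$, with $c(0)=\infty$. This is a bijection from $\VD$ onto the set of nonincreasing, left-continuous $c:[0,1]\to[0,\infty]$ with $c(1)=0$ and $c(p)=\infty$ for some $p>0$. Its inverse is $d(\alpha)=-\sup_{p>\alpha}c(p)$. Exchanging the infimum over $\alpha$ with the infimum that defines $\rho^+_\alpha$ gives
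\begin{equation}\label{eq:V}
V(f)=\min_{z\in\R}\big(u(z)+c(F_f(z))\big).
\end{equation}

\textbf{Part 1:} Statement (2) implies statement (1).

By \eqref{eq:V}, $V$ is real-valued and $V(x)=u(x)$. As $u$ is an increasing bijection, certainty equivalence holds. Robust comparative probability follows from Theorem~\ref{thm:main}. For comonotonic $f$ and $g$, the events $\{f\leq z\}$ and $\{g\leq z\}$ are nested. So $F_{f\wedge g}=\max\{F_f,F_g\}$, and \eqref{eq:V} gives meet separability. The maps $z\mapsto u^{-1}(u(z)+b)$ are symmetries, which gives homogeneity.

Take $E$ with $P(E)>0$ and $c(P(E))=\infty$. It is non-null by Lemma~\ref{lem:basic}(c), and $V(zEx)=u(x)$ for $z<x$. This is lower tail insensitivity.

Finally, let $V(g)<V(f)$. By \eqref{eq:V} and left-continuity, there are $z$ and $\varepsilon\in(0,F_g(z))$ with $u(z)+c(F_g(z)-\varepsilon)<V(f)$. Then $V(xEg)<V(f)$ whenever $P(E)\leq\varepsilon$. This gives upper semicontinuity.

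\medskip
\textbf{Part 2:} Statement (1) implies statement (2).

We first show that $\succeq$ is not extremal. Write $\mathbf 1_C$ for the act that pays $1$ on $C$ and $0$ elsewhere. By lower tail insensitivity, $\mathbf 1_{S\setminus E}\sim1$ for some non-null $E$. By upper semicontinuity applied to $1\succ0$, we have $1\succ\mathbf 1_{C}$ for some non-null $C$. Since $1\succ0$, the events $S\setminus E$ and $S\setminus C$ are non-null too. So the two acts have the same essential outcomes, and they are not indifferent.

Theorem~\ref{thm:main} now gives a unique solvable $P$. Suppose it is uniform. Take a maximal union $C$ of its atoms with $1\succ\mathbf 1_C$, and an atom $a$ outside $C$. Every partition has a cell $E$ that contains $a$ up to a null event, and then $\mathbf 1_{C\cup E}\sim1$. This contradicts upper semicontinuity, so $P$ is convex-ranged.

Take the maps $T_p$ of Lemma~\ref{lem:T}. The symmetries form a group, which is transitive by homogeneity. Lemma~\ref{lem:holder} gives $u$ and $c$, and by \eqref{eq:T} the function $V=u\circ\kappa$ satisfies \eqref{eq:V}. The function $c$ is nonincreasing with $c(1)=0$. Lower tail insensitivity and \eqref{eq:bet} give $c(P(E))=\infty$ for some $E$ with $P(E)>0$.

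It remains to show that $c$ is left-continuous. Let $p>0$ and $T_p(z)<y<x$, and take $A$ with $P(A)=p$. Then $y\succ zAx$. By upper semicontinuity, there is a partition with $y\succ z(A\setminus E)x$ for every cell $E$. For some cell, $p'=P(A\setminus E)$ is less than $p$, and \eqref{eq:bet} gives $T_{p'}(z)<y$. Hence $T_p(z)=\inf_{p'<p}T_{p'}(z)$. This equality is trivial when $T_p(z)=\infty$. As $u$ is continuous, $c$ is left-continuous.

\medskip
\textbf{Part 3:} Uniqueness.

By Part 2 and Theorem~\ref{thm:main}, $P$ is unique, and so the maps $T_p$ are determined by $\succeq$. In any representation, \eqref{eq:bet} and \eqref{eq:V} give $u(T_p(z))=u(z)+c(p)$. So if $(u',c')$ is another representation, then $c$ and $c'$ are finite on the same set, and there
\[
\theta(t+c(p))=\theta(t)+c'(p)\quad\text{for all }t.
\]
Let $\Gamma$ be the closed additive group generated by the finite values of $c$. It is also the closed group generated by the finite values of $d$. For $\gamma\in\Gamma$, the difference $\theta(t+\gamma)-\theta(t)$ does not depend on $t$. It is additive and strictly increasing in $\gamma$, so it equals $\lambda\gamma$ for some $\lambda>0$. Thus $c'=\lambda c$ and $d'=\lambda d$.

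Conversely, if the stated conditions hold, then $\theta(t+\gamma)=\theta(t)+\lambda\gamma$ for all $\gamma\in\Gamma$. By \eqref{eq:V}, the pair $(u',d')$ yields $\theta\circ V$, which represents $\succeq$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lambda}]
Suppose the axioms hold. Theorem~\ref{thm:main} gives a convex-ranged $P$, so Lemma~\ref{lem:T} applies. For $z'\leq z\leq x$ we have $zAx=(z'Ax)\vee z$. Apply join separability and \eqref{eq:bet}, and let $x\to\infty$, to get $T_p(z)=\max\{T_p(z'),z\}$. Letting $z'\to-\infty$ gives $T_p(z)=\max\{z,t(p)\}$, where $t(p)=\inf_{z'}T_p(z')$. The formula now follows from \eqref{eq:T}.

Conversely, the formula implies robust comparative probability by Theorem~\ref{thm:main}. It also shows that $\kappa(f)\leq y$ if and only if $t(F_f(y))\leq y$. For comonotonic acts, $F_{f\wedge g}=\max\{F_f,F_g\}$ and $F_{f\vee g}=\min\{F_f,F_g\}$. Both separability axioms follow.

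Under homogeneity, Lemma~\ref{lem:holder} shows that each $T_p$ is a bijection or is identically $\infty$. So $t$ takes only the values $\pm\infty$. The set where $t=-\infty$ is $[\alpha,1]$ or $(\alpha,1]$, and $\alpha\in(0,1)$ because the preference is not extremal. Thus $\kappa(f)$ is $\rho_\alpha(F_f)$ or $\rho_\alpha^+(F_f)$. Conversely, for a quantile every increasing bijection is a symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Define $f\succeq^*g$ to mean $-g\succeq-f$. This is a preference with the same null events and the same relation $\ml$ as $\succeq$. The transformation preserves certainty equivalence and homogeneity. It exchanges the two separability axioms, the two semicontinuity axioms, and the two tail axioms. So $\succeq$ satisfies the axioms of Theorem~\ref{thm:dual} exactly when $\succeq^*$ satisfies those of Theorem~\ref{thm:aq}.

A function $V^*$ represents $\succeq^*$ exactly when $f\mapsto-V^*(-f)$ represents $\succeq$. For every act $g$ we have $-\rho^+_\alpha(F_{-g})=\rho_{1-\alpha}(F_g)$. Hence a representation $(P,u^*,d)$ of $\succeq^*$ corresponds to the representation of $\succeq$ with the same $P$, with $u(z)=-u^*(-z)$, and with $c(\alpha)=-d(1-\alpha)$.
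\end{proof}

\end{document}
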